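# SHARP MAJORIZATION BOUNDS FOR BALANCED LATTICE DESIGNS

Claude

*Autonomous unpublished manuscript*

Zhang, Fang, Li and Sudjianto gave a lower bound for every convex criterion of pairwise coincidences of a balanced design with $n$ runs and $s$ factors at $q$ levels. We determine the exact minimum, for all convex kernels, whenever $s\ge n(q\log n)^C$ with $C$ an absolute constant. For $q\ge3$ their bound is then attained, and a majorant design exists. For $q=2$ we prove a stronger bound for all $s$, show that it is exact in the same range, and decide there when a majorant design exists. For fixed $q$ the threshold is optimal up to the power of $\log n$.

*AMS subject classifications.* 62K15, 05B30.

*Key words and phrases.* Absorption, coincidence matrix, majorization, minimum aberration, resolvable design, supersaturated design, uniform design.

**1. Introduction.** Aberration, nonorthogonality and several discrepancies of a balanced design are governed by convex functions of the coincidences between its runs. Zhang, Fang, Li and Sudjianto [16] built a majorization framework on this fact. Their main theorem identifies the majorant designs as those that are optimal for every convex kernel, and it bounds every such criterion from below. It leaves open when the bound is attained, what the minimum is otherwise, and when a majorant design exists.

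Partial answers are known. For two levels and the quadratic kernel, Butler, Mead, Eskridge and Gilmour [4] and Bulutoglu and Cheng [3] obtained sharper bounds. Linear programming gives bounds for kernels with higher-order monotonicity [2, 5]. Optimal designs have been constructed for special parameter families, for instance from finite fields and difference matrices [3, 12, 14].

General existence theorems cover resolvable designs with a fixed block size [11], and regular structures whose size is a large polynomial in the number of constraints [10]. For $n\times s$ sign matrices with orthogonal rows, Davis [6] has an asymptotic count when $s$ is at least of order $n^3$, and Young [15] has a construction with $n=s-O(s^{3/4})$ whenever $4\mid s$. These last two results concern the single Gram matrix $s\mathbf I$, which no balanced design has.

This paper answers the three questions for all run sizes and numbers of levels, once $s\ge n(q\log n)^C$. The main step is to show that every coincidence matrix near the average one occurs, subject only to the obvious arithmetic conditions. Two limitations should be stated. The constant $C$ is not optimized, so the attainment results do not reach experiments of practical size. Also, we work in the full class of balanced designs of [16], where columns may repeat, and our construction does repeat columns.

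Section 2 states the main theorems, and Section 3 applies them to classical criteria. Section 4 describes the construction. Proofs are collected in the Appendix. Throughout, $n=qk$ with integers $q,k\ge2$, logarithms are natural, $\mathbf J$ is an all-ones matrix, and $\|\cdot\|$ is the Euclidean or spectral norm. We write $x_+=\max(x,0)$.

**2. Sharp majorization bounds.** A *factor* is a map from the runs to $\mathbb Z_q$ that takes all values equally often. Let $\mathscr U(n,q^s)$ be the set of lists $\mathbf X$ of $s$ factors on the runs $[n]=\{1,\ldots,n\}$. The $(i,j)$ entry of the *coincidence matrix* $\mathbf M(\mathbf X)$ counts the factors on which runs $i$ and $j$ agree. Its $m=\binom n2$ entries above the diagonal form the *PC-vector* $\boldsymbol\beta(\mathbf X)$, whose mean is

$$\bar\beta=\frac{s(k-1)}{n-1}=\theta+f,\qquad \theta\in\mathbb Z,\quad 0\le f<1.$$

For a convex kernel $\psi:\mathbb R_+\to\mathbb R$, put $\Psi(\mathbf X;\psi)=\sum_{i=1}^m\psi(\beta_i)$. A design is *majorant* if its PC-vector is majorized by that of every member of $\mathscr U(n,q^s)$. By Theorem 1 of [16], this happens exactly when it minimizes $\Psi$ for all convex $\psi$, and always

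$$\Psi(\mathbf X;\psi)\ge\Psi_0:=m(1-f)\psi(\theta)+mf\psi(\theta+1).\tag{2.1}$$

For strictly convex $\psi$, equality requires a *weak equidistant* design, that is, one with all $\beta_i\in\{\theta,\theta+1\}$.

Let $\overline{\mathbf M}$ be the mean coincidence matrix of one uniformly random factor. Thus $s\overline{\mathbf M}$ has diagonal entries $s$ and off-diagonal entries $\bar\beta$.

THEOREM 1. *There is an absolute constant $C$ with the following property. Let $s\ge s_0:=n(q\log n)^C$, and let $\mathbf M$ be a symmetric integer $n\times n$ matrix with*

$$\|\mathbf M-s\overline{\mathbf M}\|\le\frac{s}{32q^2}.$$

*Then $\mathbf M=\mathbf M(\mathbf X)$ for some $\mathbf X\in\mathscr U(n,q^s)$ if and only if*

(C1) *all diagonal entries equal $s$ and all row sums equal $sk$;*

(C2) *when $q=2$, there are $p_1,\ldots,p_n\in\{0,1\}$ with $M_{ij}\equiv s+p_i+p_j\pmod2$.*

We take $C$ so large that $s_0\ge192q^2n$. The norm condition then holds whenever $\|\mathbf M-s\overline{\mathbf M}\|\le6n$.

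THEOREM 2. *If $q\ge3$ and $s\ge s_0$, then $\mathscr U(n,q^s)$ contains a weak equidistant design. This design is majorant, and $\min_{\mathbf X}\Psi(\mathbf X;\psi)=\Psi_0$ for every convex $\psi$.*

For $q=2$, condition (C2) changes the answer. Divide the runs into two classes by the parity of their number of ones, as Bulutoglu and Cheng [3] did for the quadratic kernel. Coincidences inside a class have the parity of $s$, and those between the classes have the opposite parity. The design contains $sk$ ones and $n$ is even, so the class sizes $a\le b$ both have the parity of $sk$.

DEFINITION 1 (Parity benchmark). Let $q=2$. Take integers $a,b,x$ with

$$0\le a\le k,\qquad b=n-a,\qquad a\equiv sk\pmod 2,\qquad |x-ab\bar\beta|\le2ab.$$

A *benchmark* of type $(a,x)$ is a vector of $m$ nonnegative integers made of the following three groups, such that entries of the same group differ by at most 2.

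| Group | Length | Sum | Parity of entries |
|---|---|---|---|
| 1 | $\binom a2$ | $\{as(k-1)-x\}/2$ | $s$ |
| 2 | $\binom b2$ | $\{bs(k-1)-x\}/2$ | $s$ |
| 3 | $ab$ | $x$ | $s+1$ |

An empty group must have sum zero. Let $\Psi_1$ be the minimum of $\sum_i\psi(\gamma_i)$ over all benchmarks $\boldsymbol\gamma$.

Up to order, each type has at most one benchmark. So $\Psi_1$ is a minimum over $O(n^3)$ explicit vectors. The following example shows why one vector is not enough.

EXAMPLE 1. In $\mathscr U(8,2^4)$ we have $\Psi_0=8\psi(1)+20\psi(2)$. The half fractions $I=ABCD$ and $I=ABC$ have criterion values $\Psi_0+4\Delta$ and $\Psi_0+4\Delta'$, where

$$\Delta=\psi(0)-2\psi(1)+\psi(2),\qquad\Delta'=\psi(1)-2\psi(2)+\psi(3).$$

No design beats both. If $a=0$, all coincidences are even, at least four are zero, and $\Psi\ge\Psi_0+4\Delta$. If $a=2$ or $4$, summing $2-\beta$ over the rows of the smaller class gives $2a\ge ab-2\sum_i(\beta_i-2)_+$. Hence $\sum_i(\beta_i-2)_+\ge4$ and $\Psi\ge\Psi_0+4\Delta'$. The minimum is therefore $\Psi_0+4\min(\Delta,\Delta')$, and the optimal design depends on the kernel.

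THEOREM 3. *Let $q=2$.*

(i) *For every $s$, the PC-vector of each $\mathbf X\in\mathscr U(n,2^s)$ majorizes a benchmark. Hence $\Psi(\mathbf X;\psi)\ge\Psi_1\ge\Psi_0$ for every convex $\psi$.*

(ii) *If $s\ge s_0$, every benchmark is, up to order, the PC-vector of a design. Hence $\min_{\mathbf X}\Psi(\mathbf X;\psi)=\Psi_1$ for every convex $\psi$.*

Let $r\in\{0,\ldots,n-1\}$ be the distance from $sk$ to the nearest multiple of $2(n-1)$. Equivalently, for $q=2$,

$$\bar\beta=c+\frac{\varepsilon r}{n-1}\qquad\text{with } c\equiv s\pmod2,\quad\varepsilon=\pm1.$$

THEOREM 4. *Let $q=2$.*

(i) *For every $s$, if $r\notin\{0,k\}$ and $\psi$ is strictly convex, then $\Psi_1>\Psi_0$.*

(ii) *For $s\ge s_0$, a majorant design exists if and only if*

$$r=0,\qquad\text{or}\qquad r\ge k\ \text{ and }\ k(r-k)\not\equiv2\pmod4.$$

*The minimum of $\Psi$ is $\Psi_0$ in the first case. In the second case it is*

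$$\Psi_0+\Big\lceil\frac{k(r-k)}2\Big\rceil\{\psi(c)-2\psi(c+\varepsilon)+\psi(c+2\varepsilon)\}.$$

For fixed $q$, the threshold in Theorems 2 and 3(ii) cannot be lowered to $o(n)$. Indeed, $\mathbf M(\mathbf X)-s\mathbf J/q$ is positive semidefinite, with zero row sums, rank at most $s(q-1)$ and trace $T=ns(q-1)/q$. Thus

$$2\sum_i(\beta_i-\bar\beta)^2\ge T^2\Big\{\frac1{s(q-1)}-\frac1{n-1}\Big\}.$$

For $16q\le s\le(n-1)/(2q-2)$, every PC-vector therefore has variance greater than 4. The vector behind (2.1) has variance at most 4. So does the two-level benchmark with $a\le1$, whose nonempty groups all have mean $\bar\beta$. Neither bound is attained in this range for $\psi(x)=x^2$.

**3. Consequences for classical criteria.** We combine the preceding theorems with the identities in Section 3 of [16].

3.1. *Fractional factorial designs.* Let $(A_1,\ldots,A_s)$ be the generalized word-length pattern, and let $P_j(\cdot)=P_j(\cdot\,;s,q)$ be the Krawtchouk polynomials. Then $A_j=n^{-2}\sum_{i,i'}P_j(s-M_{ii'})$. By Theorem 3 of [16], $\sum_{i\le j}\binom{s-i}{j-i}A_i$ is an increasing affine function of $\sum_i\binom{\beta_i}j$. The kernel $\binom xj$, interpolated linearly between integers, is convex. Hence a majorant design minimizes $A_1,A_2,\ldots$ in turn.

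COROLLARY 1. *For $q\ge3$ and $s\ge s_0$, the minimum aberration pattern in $\mathscr U(n,q^s)$ is*

$$A_j=\frac{(q-1)^j}n\binom sj+\frac{n-1}n\{(1-f)P_j(s-\theta)+fP_j(s-\theta-1)\}.$$

*For $q=2$ and $s\ge s_0$, it is the lexicographically smallest pattern of a benchmark.*

3.2. *Supersaturated designs.* Both $E(s^2)$ and $\mathrm{Ave}(\chi^2)$ are increasing affine functions of $\sum_i\beta_i^2$. Theorems 2 and 3 therefore give their exact minima over $\mathscr U(n,q^s)$ for $s\ge s_0$.

A design with all coincidences equal is the same thing as a resolvable balanced incomplete block design (BIBD), the factors being the parallel classes. Theorem 1 with $\mathbf M=s\overline{\mathbf M}$ gives the following.

COROLLARY 2. *For $s\ge s_0$, a resolvable BIBD with $n$ points, block size $k$ and $s$ parallel classes exists if and only if $\bar\beta$ is an integer and, when $q=2$, $s-\bar\beta$ is even. Repeated blocks are allowed.*

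For $q=2$, Bulutoglu and Cheng [3] ask whether these divisibility conditions always suffice when the columns must be free of aliasing. Corollary 2 settles the version with repetitions, except for a polylogarithmic number of values of $s$ for each $n$. It does not settle their version.

3.3. *Uniform designs.* The categorical discrepancy is an increasing function of $\sum_i\rho^{\beta_i}$ for some $\rho>1$. The same holds for the centered $L_2$-discrepancy when $q=2$, and for the wrap-around $L_2$-discrepancy when $q=2,3$ [16]. All these minima are now determined for $s\ge s_0$. For example, when $q=3$,

$$\min\mathrm{WL}_2^2=\frac1n\Big(\frac32\Big)^s-\Big(\frac43\Big)^s+\frac{(n-1)(23+4f)}{23n}\Big(\frac{23}{18}\Big)^s\Big(\frac{27}{23}\Big)^\theta.$$

For $q=2$, Theorems 3(i) and 4(i) strictly improve the bounds in Corollary 1 of [16] for every $s$ with $r\notin\{0,k\}$.

**4. Construction.** The design in Theorem 1 has three main parts. One approximates the target in spectral norm, one corrects congruences, and one is set aside in advance to remove the remaining error exactly. The last part is modeled on iterative absorption; see [7].

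We write $O^*(x)$ for a quantity of absolute value at most $x(q\log n)^{c'}$, with $c'$ an absolute constant. If $O^*$ occurs in a hypothesis, its exponent is fixed beforehand, and the objects and exponents in the conclusion may depend on it. Put

$$\ell=\log(2n),\qquad K=802q^2\ell,\qquad\kappa=\begin{cases}2,&q=2,\\1,&q\ge3,\end{cases}\qquad\mu=\kappa q.$$

We also use designs on subsets $W\subseteq[n]$ whose size $w$ is a multiple of $q$. Matrices indexed by $W$ are extended by zeros when necessary. For a design $\mathbf X$ on $W$ with $t$ factors, set

$$\mathbf Q(\mathbf X)=\mathbf M(\mathbf X)-t\mathbf J/q,\qquad\omega(\mathbf X)=t+\|\mathbf Q(\mathbf X)\|.$$

The *weight* $\omega$ is subadditive under juxtaposition. For any single map $u:W\to\mathbb Z_q$, balanced or not, $\mathbf Q(u)$ is positive semidefinite with norm at most $w$. Let $\overline{\mathbf M}_W$ be the analogue of $\overline{\mathbf M}$ on $W$. Then $\overline{\mathbf M}_W-\mathbf J/q$ is a multiple of $\mathbf I-\mathbf J/w$ with norm at most 1, so

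$$\|\mathbf M(\mathbf X)-t\overline{\mathbf M}_W\|\le\omega(\mathbf X)\le2t+\|\mathbf M(\mathbf X)-t\overline{\mathbf M}_W\|.\tag{4.1}$$

Let $\Lambda(W)$ be the set of symmetric integer matrices on $W$ with zero diagonal and zero row sums. A design $\mathbf X$ on $W$ *absorbs* $\mathbf E\in\Lambda(W)$ if $\mathbf M(\mathbf X)+\kappa\mathbf E$ is the coincidence matrix of a design on $W$. That design necessarily has the same number of factors as $\mathbf X$.

LEMMA 1 (Approximation). *Let $w\ge2q$ and $t\ge1$. Let $\mathbf G$ be a real symmetric matrix on $W$ with zero diagonal, zero row sums and $\|\mathbf G\|\le t/(16q^2)$. Then some design $\mathbf X$ on $W$ with $t$ factors satisfies $\|\mathbf M(\mathbf X)-t\overline{\mathbf M}_W-\mathbf G\|\le Kw/2$.*

LEMMA 2 (Congruence). *For every $\mathbf E\in\Lambda([n])$, some design $\mathbf X$ on $[n]$ of weight $O^*(n)$ satisfies $\mathbf M(\mathbf X)\equiv\kappa\mathbf E\pmod\mu$ entrywise.*

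LEMMA 3 (Absorption). *There is a design on $[n]$ of weight $O^*(n)$ that absorbs $q\mathbf E$ for every $\mathbf E\in\Lambda([n])$ with $\|\mathbf E\|\le Kn$.*

ALGORITHM 1. Let $\mathbf M$ satisfy the hypotheses of Theorem 1, together with (C1) and (C2).

Step 1: Take the design of Lemma 3. Append fewer than $\mu$ arbitrary factors, so that the number of factors is congruent to $s-2$ modulo $\mu$. Call the result $\mathbf X_0$.

Step 2: Choose factors $u,u'$ such that $\mathbf M'=\mathbf M-\mathbf M(\mathbf X_0)-\mathbf M(u)-\mathbf M(u')$ is divisible by $\kappa$.

Step 3: By Lemma 2, find $\mathbf X_1$ of weight $O^*(n)$ such that $\mathbf M''=\{\mathbf M'-\mathbf M(\mathbf X_1)\}/\mu$ is an integer matrix.

Step 4: By Lemma 1, find $\mathbf X_2$ such that $\mathbf E=\mathbf M''-\mathbf M(\mathbf X_2)$ lies in $\Lambda([n])$ and has norm at most $Kn$.

Step 5: Replace $\mathbf X_0$ by a design with coincidence matrix $\mathbf M(\mathbf X_0)+\mu\mathbf E$. Output it together with $u$, $u'$, $\mathbf X_1$ and $\mu$ copies of $\mathbf X_2$.

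## APPENDIX

We use the matrix Bernstein inequality ([13], Theorem 6.1.1). Let $\mathbf S_j$ be independent centered random matrices of a common size, with at most $n$ rows and columns, and with $\|\mathbf S_j\|\le R$. If $v$ bounds the norms of $\sum\mathbb E\,\mathbf S_j\mathbf S_j^T$ and $\sum\mathbb E\,\mathbf S_j^T\mathbf S_j$, then

$$\mathbb E\Big\|\sum\mathbf S_j\Big\|\le\sqrt{2v\ell}+R\ell/3.\tag{A.1}$$

In particular, let $\mathbf Z_j$ be independent and positive semidefinite, with $\|\mathbf Z_j\|\le R$ and $\|\sum\mathbb E\mathbf Z_j\|\le\nu$. Taking $v=R\nu$ gives

$$\mathbb E\Big\|\sum(\mathbf Z_j-\mathbb E\mathbf Z_j)\Big\|\le\sqrt{2R\nu\ell}+R\ell/3,\qquad\mathbb E\Big\|\sum\mathbf Z_j\Big\|\le2\nu+R\ell.\tag{A.2}$$

We also use that the norm of a symmetric matrix is at most its largest absolute row sum.

PROOF OF LEMMA 1. Let $\mathbf H$ be symmetric with zero diagonal, zero row sums and $\|\mathbf H\|\le1/(8q^2)$. We first construct a random factor $u$ with $\mathbb E\,\mathbf M(u)=\overline{\mathbf M}_W+\mathbf H$.

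Put $h=w/q$ and $\gamma=2h(h-1)/\{w(w-3)\}\ge q^{-2}$. Draw a uniform factor, and match its level-0 runs to its level-1 runs uniformly at random. For the $i$th matched pair, let $\mathbf d_i$ be the vector with $+1$ at the level-0 run, $-1$ at the level-1 run and zeros elsewhere. Define

$$\Gamma_{ij}=\gamma^{-1}\mathbf d_i^T\mathbf H\mathbf d_j\quad(i\ne j),\qquad\Gamma_{ii}=0.$$

The $\mathbf d_i$ are orthogonal with squared length 2, and deleting a diagonal at most doubles the norm. So $\|\boldsymbol\Gamma\|\le4\|\mathbf H\|/\gamma\le1/2$.

We now use the sine transform, as in Krivine [9]. The spectral norm is submultiplicative for entrywise products, so the entrywise sine of $\pi\boldsymbol\Gamma/2$ has norm at most $\sinh(\pi/4)<1$. Adding $\mathbf I$ to it gives a correlation matrix. Let $\sigma_1,\ldots,\sigma_h$ be the signs of a centered Gaussian vector with these correlations. The arcsine formula gives $\mathbb E\sigma_i\sigma_j=\Gamma_{ij}$ for $i\ne j$. Obtain $u$ by exchanging the two levels of pair $i$ whenever $\sigma_i=-1$.

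The part of $\mathbf M(u)$ that depends on the signs is $\frac12\sum_{i\ne j}\sigma_i\sigma_j\mathbf d_i\mathbf d_j^T$. Independent fair signs would leave $u$ uniform. Therefore

$$\mathbb E\,\mathbf M(u)-\overline{\mathbf M}_W=\frac12\mathbb E\sum_{i\ne j}\Gamma_{ij}\mathbf d_i\mathbf d_j^T.$$

Two runs $a\ne b$ lie in two different matched pairs with probability $4h(h-1)/\{w(w-1)\}$. Given this event, their partners $a',b'$ form a uniform ordered pair of distinct remaining runs. The zero row sums give

$$\mathbb E(H_{ab}-H_{a'b}-H_{ab'}+H_{a'b'})=H_{ab}\Big\{1+\frac2{w-2}+\frac2{(w-2)(w-3)}\Big\}=\frac{w-1}{w-3}H_{ab}.$$

Multiplying by that probability and by $1/(2\gamma)$ yields $H_{ab}$, as required.

Now let $t/2\le t'\le t$, and sample $t'$ independent factors with $\mathbf H=\mathbf G/t'$. By (A.2) with $R=w$ and $\nu=2t$, some outcome $\mathbf X'$ leaves a remainder $\mathbf G'=\mathbf G+t'\overline{\mathbf M}_W-\mathbf M(\mathbf X')$ with

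$$\|\mathbf G'\|\le2\sqrt{tw\ell}+w\ell.$$

If $t\le(200q^2)^2w\ell$, take $t'=t$; the bound is then at most $Kw/2$. Otherwise take $t'=\lceil t/2\rceil$. Then $\|\mathbf G'\|\le t/(90q^2)\le\lfloor t/2\rfloor/(16q^2)$, and induction on $t$, applied to $\mathbf G'$, supplies the other $\lfloor t/2\rfloor$ factors. □

Let $\boldsymbol\delta_a$ be the unit vector of run $a$, and write $\mathbf y\odot\mathbf z=\mathbf y\mathbf z^T+\mathbf z\mathbf y^T$. The next lemma is a form of the classical trade argument; compare [8].

LEMMA 4. *Let $w\ge2q$, and label the runs of $W$ by $1,\ldots,w$.*

(a) *Each $\mathbf E\in\Lambda(W)$ is a sum of at most $2w^2\|\mathbf E\|$ matrices $(\boldsymbol\delta_a-\boldsymbol\delta_1)\odot(\boldsymbol\delta_b-\boldsymbol\delta_c)$ with $1,a,b,c$ distinct.*

(b) *Let $a\ne1$. Suppose that $\mathbf z\in\{0,\pm1\}^W$ has sum zero, vanishes at $1$ and $a$, and has at most $w/q-1$ positive entries. Then there are factors $u_1,\ldots,u_4$ on $W$ with*

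$$\mathbf M(u_1)+\mathbf M(u_2)-\mathbf M(u_3)-\mathbf M(u_4)=\kappa(\boldsymbol\delta_a-\boldsymbol\delta_1)\odot\mathbf z.$$

PROOF. (a) Interchanging $b$ and $c$ changes the sign, so negative coefficients are allowed. For $3\le a<b$, subtract $E_{ab}(\boldsymbol\delta_a-\boldsymbol\delta_1)\odot(\boldsymbol\delta_b-\boldsymbol\delta_2)$. Each row $a\ge4$ is left with two opposite entries, in columns 1 and 2, of size at most $w\|\mathbf E\|$. Remove them with a multiple of $(\boldsymbol\delta_2-\boldsymbol\delta_1)\odot(\boldsymbol\delta_a-\boldsymbol\delta_3)$. The remainder is supported on three runs and has zero diagonal and row sums, so it vanishes.

(b) Let $x=1$ if $q=2$, and $x=2$ otherwise. Choose a factor $u_1$ with $u_1(a)=0$ and $u_1(1)=1$, with level 0 where $\mathbf z=1$ and level $x$ where $\mathbf z=-1$. Obtain $u_3$ by exchanging the levels of runs $1$ and $a$. Obtain $u_4$ by exchanging the levels $0$ and $x$ on the support of $\mathbf z$. Obtain $u_2$ by doing both.

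An entry of the alternating sum vanishes unless one of its runs is in $\{1,a\}$ and the other is in the support of $\mathbf z$. The entry $(a,b)$ with $z_b=1$ equals $\kappa$. Replacing $a$ by $1$, or $z_b=1$ by $z_b=-1$, reverses its sign. □

PROOF OF LEMMA 2. For $a\ne1$, let $\mathcal G_a$ be the group of vectors in $\mathbb Z_q^n$ that have sum zero and vanish at $1$ and $a$. By Lemma 4(a),

$$\mathbf E\equiv\sum_{a\ne1}(\boldsymbol\delta_a-\boldsymbol\delta_1)\odot\boldsymbol\rho_a\pmod q\qquad\text{with }\boldsymbol\rho_a\in\mathcal G_a.$$

Any $\boldsymbol\rho\in\mathcal G_a$ lifts to an integer vector that has sum zero, has entries in $[-q,q]$, and vanishes at $1$ and $a$. To see this, take residues in $[0,q)$ and subtract $q$ from the appropriate number of entries.

List the positive units of the lift run by run, and deal them cyclically into $2q^2$ vectors. Do the same with the negative units. This writes the lift as a sum of $2q^2$ vectors in $\{0,\pm1\}^n$, each with sum zero and at most $\lceil k/2\rceil\le k-1$ positive entries. For each vector, take $u_1,u_2$ once and $u_3,u_4$ each $\mu-1$ times, from Lemma 4(b). The resulting design $\mathbf X_a(\boldsymbol\rho)$ has $4\mu q^2$ factors, and

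$$\mathbf M(\mathbf X_a(\boldsymbol\rho))\equiv\kappa(\boldsymbol\delta_a-\boldsymbol\delta_1)\odot\boldsymbol\rho\pmod\mu.$$

Let $\pi$ be a uniform permutation of the runs fixing $1$ and $a$. The design $\widetilde{\mathbf X}_a(\boldsymbol\rho)=\pi^{-1}\mathbf X_a(\pi\boldsymbol\rho)$ satisfies the same congruence. If $\boldsymbol\rho$ is uniform on $\mathcal G_a$ and independent of $\pi$, then $\pi\boldsymbol\rho$ is independent of $\pi$. So the law of each factor $u$ of this design is invariant under such permutations. Each row of $\mathbb E\,\mathbf Q(u)$ then has sum zero and entries in $[-1,1]$, and all but at most three of its entries are equal. Hence $\|\mathbb E\,\mathbf Q(u)\|\le6$.

Take uniform $\boldsymbol\xi_a\in\mathcal G_a$, and juxtapose $\widetilde{\mathbf X}_a(\boldsymbol\xi_a)$ and $\widetilde{\mathbf X}_a(\boldsymbol\rho_a-\boldsymbol\xi_a)$ over all $a\ne1$, choosing all vectors and permutations independently. The required congruence always holds, and both arguments are uniform on $\mathcal G_a$. The contributions of different $a$ to $\mathbf Q$ are independent, each of norm at most $8\mu q^2n$. By (A.2), some outcome has weight $O^*(n)$. □

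Two further lemmas prepare the proof of Lemma 3. The random signs in the first are the device of Ailon and Chazelle [1].

LEMMA 5. *Let $p=2^d\le n$ and $N=p(d+1)$. Every integer $p\times p$ matrix $\mathbf F$ with $\|\mathbf F\|=O^*(p)$ equals $\mathbf Y\mathbf Z^T$, where $\mathbf Y$ and $\mathbf Z$ are integer $p\times N$ matrices with entries $O^*(1)$ and norms $O^*(\sqrt p)$.*

PROOF. Put

$$\mathbf T_j=\mathbf I_{2^{j-1}}\otimes\begin{pmatrix}1&1\\1&-1\end{pmatrix}\otimes\mathbf I_{2^{d-j}},\qquad\mathbf H_j=\mathbf T_1\cdots\mathbf T_j,\qquad\mathbf H_0=\mathbf I.$$

The matrix $\mathbf H_j$ is symmetric, has entries $0,\pm1$, and satisfies $\mathbf H_j^2=2^j\mathbf I$.

Let $\mathbf D$ be a diagonal matrix of independent fair signs. By Hoeffding's inequality, a given entry of $\mathbf H_d\mathbf D\mathbf F$ exceeds $2\sqrt\ell\,\|\mathbf F\|$ in absolute value with probability at most $1/(2n^2)$. Fix $\mathbf D$ for which no entry does. Then $\mathbf A_d=\mathbf H_d\mathbf D\mathbf F/p$ has entries $O^*(1)$ and norm $O^*(\sqrt p)$, and $\mathbf D\mathbf F=\mathbf H_d\mathbf A_d$.

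For $j=d,\ldots,1$, round the entries of $\mathbf A_j$ to neighboring integers, independently and without bias. By (A.1) with $R=1$ and $v=p$, some outcome $\mathbf B_j$ has $\|\mathbf A_j-\mathbf B_j\|\le\sqrt{2p\ell}+\ell$. Set $\mathbf A_{j-1}=\mathbf T_j(\mathbf A_j-\mathbf B_j)$. This matrix has entries of size at most 2 and norm at most $\sqrt2(\sqrt{2p\ell}+\ell)$. Moreover,

$$\mathbf H_j\mathbf A_j=\mathbf H_j\mathbf B_j+\mathbf H_{j-1}\mathbf A_{j-1}.$$

It follows that $\mathbf B_0:=\mathbf A_0=\mathbf D\mathbf F-\sum_{j\ge1}\mathbf H_j\mathbf B_j$ is an integer matrix. Take $\mathbf Y=\mathbf D[\mathbf H_0,\ldots,\mathbf H_d]$ and $\mathbf Z=[\mathbf B_0^T,\ldots,\mathbf B_d^T]$. □

LEMMA 6. *Let $p$ be a power of two, let $|W|=2qp$, and let $S,T\subset W$ be disjoint sets of size $p$. There is a design on $W$ of weight $O^*(p)$ with the following property. For every integer $S\times T$ matrix $\mathbf F$ with $\|\mathbf F\|=O^*(p)$, it absorbs some $\mathbf E\in\Lambda(W)$ that equals $\mathbf F$ on $S\times T$ and has norm $O^*(p)$.*

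PROOF. Identify $W$ with two copies of $[p]\times\mathbb Z_q$, so that $S=[p]\times\{0\}$ in the first and $T=[p]\times\{1\}$ in the second. By Lemma 5, write $-\mathbf F=\mathbf Y\mathbf Z^T=\sum_{j\le N}\mathbf y_j\mathbf z_j^T$. Let $R=O^*(1)$ be a positive integer that bounds the entries of $\mathbf Y$ and $\mathbf Z$ for all admitted $\mathbf F$. Define $\chi$ on $\mathbb Z_q$ by $\chi(0)=1$, $\chi(1)=-1$ and $\chi=0$ elsewhere.

For each $j$ and each $a\in[p]$, form a list of $qR$ levels in which $x$ occurs $R+y_j(a)\chi(x)$ times. Shuffle the lists independently, and let $g_{ji}(a)$ be the $i$th term. Then $u_{ji}(a,\tau)=g_{ji}(a)+\tau$ is a factor on the first copy. Define $v_{ji}$ on the second copy from $\mathbf z_j$ in the same way. Let $\mathbf X_{\mathbf F}$ consist of the $N(qR)^2$ factors $(u_{ji},v_{ji'})$, with $j\le N$ and $i,i'\le qR$.

Coincidences within a copy are multiples of $qR$, hence of $\kappa$. The coincidence of $(a,\tau)$ in the first copy with $(b,\tau')$ in the second is

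$$\sum_j\sum_x\{R+y_j(a)\chi(x-\tau)\}\{R+z_j(b)\chi(x-\tau')\}=NqR^2-F_{ab}\sum_x\chi(x-\tau)\chi(x-\tau').$$

The last sum is always a multiple of $\kappa$, and it equals $-\kappa$ for $(\tau,\tau')=(0,1)$. Let $\mathbf X$ be a design built in this way from the zero matrix. Then $\mathbf X$ absorbs $\mathbf E=\{\mathbf M(\mathbf X_{\mathbf F})-\mathbf M(\mathbf X)\}/\kappa\in\Lambda(W)$, which equals $\mathbf F$ on $S\times T$.

It remains to choose the shuffles so that $\|\mathbf Q(\mathbf X_{\mathbf F})\|=O^*(p)$, since this bounds both $\omega(\mathbf X)$ and $\|\mathbf E\|$. The matrix $\mathbf Q(\mathbf X_{\mathbf F})$ is positive semidefinite, so its norm is at most the sum of the norms of its $2q$ diagonal blocks of order $p$. In the first copy each block equals $qR\sum_j\sum_i\mathbf Q(g_{ji})$.

The inner sums are independent over $j$ and have norm at most $qRp$. The off-diagonal entries of $\mathbb E\,\mathbf Q(g_{ji})$ are $2y_j(a)y_j(b)/(qR)^2$. Hence $\mathbb E\,\mathbf Q(g_{ji})\le\mathbf I+\mathbf y_j\mathbf y_j^T$ in the semidefinite order. By (A.2) with $\nu=qR(N+\|\mathbf Y\|^2)$, each block has expected norm $O^*(p)$. The second copy is treated alike, so a suitable outcome exists. □

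PROOF OF LEMMA 3. We first build a tree of subsets with root $[n]$. Let $L=\lceil4\log n\rceil\ge6$. A node $W$ of size $w<2qL$ is a leaf. For any other node, let $p$ be the largest power of two with $2qp\le w/L$. Partition $W=U\cup P\cup V$, where $|P|=2qp$, and $|U|,|V|$ are multiples of $q$ that differ by at most $q$. The children of $W$ are $W_1=U\cup P$ and $W_2=V\cup P$.

Each child has size between $w/2$ and $3w/4$. So every node has at least $2q$ runs, and the depth is at most $L$. Since $|W_1|+|W_2|\le(1+1/L)w$, each generation has total size at most $3n$. All nodes together have size $O^*(n)$.

We attach to each node $W$ a list of designs on subsets of $W$, of total weight $O^*(w)$, with the following property.

(∗) *Every $\mathbf E\in\Lambda(W)$ with $\|\mathbf E\|\le Kw$ is a sum of matrices absorbed by the attached designs, one for each design, and of one matrix in $\Lambda(W_i)$ of norm at most $K|W_i|$ for each child $W_i$.*

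At a leaf, $w=O^*(1)$. For each matrix $(\boldsymbol\delta_a-\boldsymbol\delta_1)\odot(\boldsymbol\delta_b-\boldsymbol\delta_c)$ of Lemma 4(a), attach $\lceil2Kw^3\rceil$ copies of the corresponding design $(u_3,u_4)$ of Lemma 4(b). Each copy absorbs that matrix, and also the zero matrix. This proves (∗). At other nodes we proceed in three steps.

*Clearing $U\times V$.* Since $w/p<4qL$, we can cut $U$ and $V$ into $O^*(1)$ pieces of size at most $p$. Consider each pair consisting of a piece of $U$ and a piece of $V$. Using only runs of $P$, enlarge the pieces to disjoint sets of size $p$, and enlarge their union to a set of size $2qp$. Attach the design of Lemma 6 on that set.

Given $\mathbf E$, let $\mathbf F$ agree with $\mathbf E$ on the product of the two pieces and vanish at the added runs. The absorbed matrix affects no other entry of $U\times V$. Subtracting all the absorbed matrices from $\mathbf E$ leaves $\mathbf E^*\in\Lambda(W)$, which vanishes on $U\times V$ and has norm $O^*(w)$.

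*Splitting the remainder.* Let $\mathbf E_U$ agree with $\mathbf E^*$ in the rows and columns indexed by $U$, and vanish elsewhere. It is supported on $W_1$, and its row sums vanish on $U$. Write $-\boldsymbol\rho$ for its vector of row sums on $P$. Then $\|\boldsymbol\rho\|\le\sqrt w\,\|\mathbf E^*\|$, and $\sum_a\rho_a=\sum_{a,b\in U}E^*_{ab}$ is even. We need a symmetric integer matrix $\mathbf G$ on $P$ with zero diagonal, row sums $\boldsymbol\rho$ and norm $O^*(w)$.

Put $h=|P|$, so that $h\ge4$ and $h>w/(2L)$. The vector $\mathbf x=\{(h-2)\mathbf I+\mathbf J\}^{-1}\boldsymbol\rho$ has norm $O^*(\sqrt w)$. The matrix with zero diagonal and off-diagonal entries $x_a+x_b$ has row sums $\boldsymbol\rho$ and norm at most $4\sqrt h\,\|\mathbf x\|=O^*(w)$.

Replace each $x_a$ by $\lfloor x_a\rfloor$. This changes the norm by at most $2h$, and leaves integer row deficits in $[0,2h)$ with even total. As long as two distinct runs have positive deficit, add 1 to their common entry, symmetrically. At most one run $a$ remains, with an even deficit $2d$. Choose two other runs $b,c\in P$, add $d$ at $(a,b)$ and $(a,c)$, and subtract $d$ at $(b,c)$, again symmetrically. These corrections have absolute row sums at most $4h$, so they give the required $\mathbf G$.

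Now $\mathbf E_1=\mathbf E_U+\mathbf G$ lies in $\Lambda(W_1)$ and $\mathbf E_2=\mathbf E^*-\mathbf E_1$ lies in $\Lambda(W_2)$. Both have norm $O^*(w)$.

*Restoring the norm bound.* Fix a positive integer $t=O^*(w)$, independent of $\mathbf E$, with $\|\mathbf E_i\|\le t/(16q^2)$ for $i=1,2$. Let $\mathbf Y_i$ and $\mathbf Y_i'$ be designs on $W_i$ with $t$ factors, given by Lemma 1 for the zero matrix and for $\mathbf E_i$, respectively. Attach the juxtaposition of $\kappa$ copies of $\mathbf Y_i$. It does not depend on $\mathbf E$, and its weight is $O^*(w)$ by (4.1). It absorbs $\mathbf M(\mathbf Y_i')-\mathbf M(\mathbf Y_i)$, which differs from $\mathbf E_i$ by a member of $\Lambda(W_i)$ of norm at most $K|W_i|$. This proves (∗).

The same $K$ is restored at every node, so the exponents in $O^*$ do not grow with the depth. Apply (∗) from the root downward. Every $\mathbf E\in\Lambda([n])$ with $\|\mathbf E\|\le Kn$ is then a sum of matrices absorbed by the attached designs, whose total weight is $O^*(n)$.

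Finally we extend the attached designs to all runs. For each of their factors $u$, choose an independent uniform factor $v$ on the complement of its domain, which may be empty. Replace $u$ by the $q$ factors $(u+\tau,v)$, $\tau\in\mathbb Z_q$. Their combined $\mathbf Q$-matrix is block diagonal and equals $q\{\mathbf Q(u)\oplus\mathbf Q(v)\}$. By (A.2), the factors $v$ can be fixed so that $\|\sum\mathbf Q(v)\|=O^*(n)$. The juxtaposition of all the extended factors then has weight $O^*(n)$.

Keep the $v$'s fixed. If the coincidence matrix of an attached design changes by $\kappa\mathbf E'$, that of the whole design changes by exactly $\kappa q\mathbf E'$. Summing these changes shows that the whole design absorbs $q\mathbf E$. □

PROOF OF THEOREM 1. Condition (C1) is necessary by balance. For (C2), let $p_i$ be the parity of the number of ones in run $i$. For sufficiency we check that each step of Algorithm 1 can be carried out. Appending factors in Step 1 preserves the absorbing property.

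Step 2 is trivial for $q\ge3$. For $q=2$, the matrix $\mathbf M-\mathbf M(\mathbf X_0)$ has even diagonal and even row sums. Its entries are congruent to $p_i'+p_j'$ for some binary vector $\mathbf p'$. Since $n$ is even, $\mathbf p'$ has an even number of ones. Choose $u$ balanced both on the support of $\mathbf p'$ and on its complement. Then $u'=u+\mathbf p'$ modulo 2 is also a factor, and $\mathbf M(u)+\mathbf M(u')$ has entries congruent to $p_i'+p_j'$, as required.

The matrix $\mathbf M'$ has constant diagonal $s'\equiv0\pmod\mu$ and row sums $s'k$. So $\{\mathbf M'-s'\mathbf M(u)\}/\kappa\in\Lambda([n])$. Lemma 2 applied to this matrix gives Step 3.

The matrix $\mathbf M''$ has constant diagonal $t=\{s-O^*(n)\}/\mu$ and row sums $tk$. If $C$ is large enough, then $t\ge1$ and, by (4.1),

$$\|\mathbf M''-t\overline{\mathbf M}\|\le\frac1\mu\Big\{\frac s{32q^2}+O^*(n)\Big\}\le\frac t{16q^2}.$$

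Lemma 1 with $\mathbf G=\mathbf M''-t\overline{\mathbf M}$ gives Step 4, and Lemma 3 gives Step 5. The output has coincidence matrix

$$\mathbf M(\mathbf X_0)+\mu\mathbf E+\mathbf M(u)+\mathbf M(u')+\mathbf M(\mathbf X_1)+\mu\mathbf M(\mathbf X_2)=\mathbf M.$$

Its diagonal shows that it has exactly $s$ factors. □

PROOF OF THEOREM 2. The number $d=(n-1)f$ is an integer in $[0,n-2]$, and $nd=sqk(k-1)-n(n-1)\theta$ is even. So there is a $d$-regular simple graph on $[n]$. Let $\mathbf A$ be its adjacency matrix, and put $\mathbf M=(s-\theta)\mathbf I+\theta\mathbf J+\mathbf A$. This matrix satisfies (C1), and $\|\mathbf M-s\overline{\mathbf M}\|\le n$. Theorem 1 realizes it by a design, which attains (2.1) for every kernel. □

PROOF OF THEOREM 3. (i) Group the coincidences by the two parity classes, and let $x$ be the total between the classes. Each run has off-diagonal coincidence sum $s(k-1)$. So the groups have the lengths, sums and parities of Definition 1.

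Suppose two entries differ by at least 2. Moving 2 from the larger to the smaller preserves parities and nonnegativity, and gives a vector majorized by the original one.

If $a\le1$, then $x=ab\bar\beta$. Suppose $a\ge2$ and $x>ab(\bar\beta+2)$. Groups 1 and 2 then have means below $\bar\beta$. Group 3 has an entry above $\bar\beta+1$, even after its sum is lowered by 2. We can therefore move 2 from group 3 to each of the other groups, which replaces $x$ by $x-4$. The case $x<ab(\bar\beta-2)$ is symmetric. Repetition gives $|x-ab\bar\beta|\le2ab$, and further moves inside the groups produce a benchmark.

Finally, $\Psi_1\ge\Psi_0$ because, at integer points, $\psi$ lies on or above its chord through $\theta$ and $\theta+1$, extended linearly.

(ii) Form a symmetric matrix with diagonal $s$. Place groups 1 and 2 off the diagonal in diagonal blocks of orders $a$ and $b$, and place group 3 in the $a\times b$ block. Arrange each block so as to minimize the sum of the squares of its row and column sums.

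Suppose two row sums of a block differed by more than 2. Then in some column the row with the larger sum has an entry larger by 2. In a diagonal block, this column can be taken different from the indices of the two rows. Exchanging the two entries, symmetrically, would lower the sum of squares. The same argument applies to columns. So the row sums of each block take at most two values, 2 apart, and likewise its column sums.

Permute the indices within each diagonal block so that its row sums are ordered oppositely to the corresponding sums of the rectangular block. Call the resulting matrix $\mathbf M$. Within a class, its off-diagonal row sums differ by at most 2, have mean $s(k-1)$, and are congruent to $s+a\equiv s(k-1)$ modulo 2. They therefore all equal $s(k-1)$. Thus (C1) and (C2) hold.

The entries of group 3 are within 4 of $\bar\beta$. When $a\ge2$, those of group 1 are within $2b/(a-1)+2$ of $\bar\beta$, and similarly for group 2. The absolute row sums of $\mathbf M-s\overline{\mathbf M}$ are thus at most $6n$, and Theorem 1 applies. This argument did not use nonnegativity of the entries, which is therefore automatic for $s\ge s_0$. □

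PROOF OF THEOREM 4. Replace each coincidence $\beta$ by $\eta=\varepsilon(\beta-c)$. The off-diagonal row sums become $r$, and the mean becomes $r/(n-1)\in[0,1]$. The three groups consist of even, even and odd numbers, with sums

$$(ar-y)/2,\qquad(br-y)/2,\qquad y,$$

where $y=\varepsilon(x-abc)$. In particular, $y\equiv ar\pmod4$. Also $a\equiv b\equiv r\equiv sk\pmod2$, so $r$ can be odd only if $k$ is odd. It follows that $4\mid(b-a)r$.

(i) For strictly convex $\psi$, a benchmark has value $\Psi_0$ only if all $\eta\in\{0,1\}$. Then $ar=br=y=ab$, which forces $r=0$ or $a=b=r=k$.

(ii) Take $0\le a\le k$ with $a\equiv r\pmod 2$. If $a\le1$, take $y=ar$. If $a\ge2$, take any $y\equiv ar\pmod4$ with $0\le y\le ab+2$. The parity and range conditions of Definition 1 then hold. By Theorem 3(ii), there is a design $D(a,y)$ with the corresponding benchmark as its PC-vector.

We compare designs by the convex criteria $\Psi_+=\sum(\eta-1)_+$ and $\Psi_-=\sum(-\eta)_+$. We have $\eta\le2(\eta-1)_+$ for even $\eta$, and $\eta\le1+2(\eta-1)_+$ for odd $\eta$. Since $\sum\eta=kr$, every design satisfies

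$$\Psi_+\ge\frac{kr-ab}2=\frac{k(r-k)+(k-a)^2}2,\tag{A.3}$$

with equality if all $\eta\in\{0,1,2\}$. By convexity,

$$\Psi\ge\Psi_0+\{\psi(c)-2\psi(c+\varepsilon)+\psi(c+2\varepsilon)\}\Psi_+,\tag{A.4}$$

again with equality if all $\eta\in\{0,1,2\}$. This last condition holds for $D(a,ab)$ whenever it is defined and $r\ge b$, because its first two groups have means in $[0,1]$ when nonempty. Note also that the entries of a majorant design lie between the smallest and largest entries of any other design.

*Case $r=0$.* The design $D(0,0)$ has all coincidences equal, so it is majorant.

*Case $r\ge k$ and $k(r-k)\not\equiv2\pmod4$.* If $4\mid k(r-k)$, use $D(k,k^2)$. If $k(r-k)$ is odd, then $k$ is odd and $r$ is even, and we use $D(k-1,k^2-1)$. In both cases all $\eta\in\{0,1,2\}$ and $\Psi_+=\lceil k(r-k)/2\rceil$. By (A.3) and (A.4), the design is optimal for every kernel, with the stated value.

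*Case $r\ge k$ and $k(r-k)\equiv2\pmod4$.* Here $k$ is odd and $r-k\equiv2\pmod4$. The design $D(k-2,k^2-4)$ has all $\eta\in\{0,1,2\}$, so a majorant design would have this property too. It would have $y=ab$, and $a=k$ would contradict $y\equiv ar\pmod4$. Thus $a\le k-2$, and (A.3) gives $\Psi_+\ge k(r-k)/2+2$. But $D(k,k^2+2)$ has $\Psi_+=k(r-k)/2+1$, a contradiction.

*Case $0<r<k$, $r$ even.* The design $D(0,0)$ has all $\eta\ge0$, so a majorant design would too. It would have $a=0$, since otherwise a run in the smaller class has row sum at least $b>r$. Then (A.3) gives $\Psi_+\ge kr/2$. But for the even number $a'\in\{k-1,k\}$, the design $D(a',a'r)$ has $\Psi_+=(k-a')r/2<kr/2$, a contradiction.

*Case $0<r<k$, $r$ odd.* Here $k$ is odd and $r\le k-2$. The design $D(k,kr)$ has all $|\eta|\le1$, so a majorant design would too. Its first two groups would vanish, giving $ar=br=y$. Hence $a=k$ and $\Psi_-=k(k-r)/2\ge k$. But $D(1,r)$ has $\Psi_-=(n-1-r)/2<k$, a contradiction. □
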